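\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[The LAN property with Riesz repulsion]{The LAN property for mean-field particle systems with Riesz repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Maestra and Hoffmann proved local asymptotic normality (LAN) at rate $\sqrt N$ for a Lipschitz drift in a continuously observed mean-field system of $N$ diffusions in $\R^d$. We extend their theorem to drifts that contain an unregularised Riesz repulsion of unknown strength, for every exponent $0<s<d$, and for the logarithmic potential when $d\ge2$. Below the Coulomb exponent $s=d-2$, the rate and the Fisher information are those of the Lipschitz theory. For additive isotropic noise, this range is sharp. At $s=d-2$ the rate is still $\sqrt N$, but close encounters add an explicit positive term to the information. For $d-2<s<d$, LAN holds with the faster rate $N^{1-(d-2)/(2s)}$ for the strength, again with an explicit information. The maximum likelihood estimator is efficient in all three regimes.
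\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Likelihood inference for a large system of interacting diffusions goes back to Kasonga \cite{Kas}. Its asymptotic structure was determined by Della Maestra and Hoffmann \cite{DMH}. They assume that the drift and its derivative in the parameter are Lipschitz in the position and in the empirical measure. The experiment is then locally asymptotically normal (LAN) at rate $\sqrt N$, and the Fisher information is an integral along the solution of the limit McKean-Vlasov equation. LAN has since been proved for discretely observed independent McKean-Vlasov diffusions (Heidari and Podolskij \cite{HP}), for spiking neurons (Duarte {\it et al.} \cite{DLV}), and for several species with polynomially growing forces (Nash {\it et al.} \cite{NPK}).

These results leave out the forces of Coulomb and Riesz gases, which blow up when two particles meet. The mean-field limit of such systems has a large literature: see Serfaty \cite{Ser}, Bresch {\it et al.} \cite{BJW}, Rosenzweig and Serfaty \cite{RS}, Chodron de Courcel {\it et al.} \cite{CRS} and, more recently, \cite{LL,NS}. On the statistical side, the closest work that we know is by Amorino, Ma{\l}ecki and Shevchenko \cite{AMS}. For one-dimensional systems of Dyson type, they bypass the likelihood and prove the asymptotic normality of an estimator built on a quadratic empirical moment.

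We study the likelihood itself. One might expect the information formula of \cite{DMH} to persist whenever it makes sense. It turns out to be correct only below the Coulomb exponent, and we determine what replaces it in the rest of the range.

\subsection{Setting}

Let $d\geq1$ and $0\le s<d$. This is the range in which the Riesz potential
$$g(x)=s^{-1}|x|^{-s}\quad(s>0),\qquad g(x)=-\log|x|\quad(s=0)$$
is singular and locally integrable. Put $K(x)=-\nabla g(x)=x|x|^{-s-2}$. For a fixed $T>0$, the data are the paths $X_t=(X^1_t,\dots,X^N_t)$, $t\in[0,T]$, of
\begin{equation}\label{eq:sde}
dX^i_t=b(\vartheta;t,X^i_t,\mu^{(N)}_t)\,dt+\frac\gamma N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt+\sigma(t,X^i_t)\,dB^i_t,
\end{equation}
started from $\mu_0^{\otimes N}$. Here $\mu^{(N)}_t=N^{-1}\sum_i\delta_{X^i_t}$ and the $B^i$ are independent Brownian motions in $\R^d$. The coefficients $b$ and $\sigma$ are as in \cite{DMH}, whose model is \eqref{eq:sde} with $\gamma=0$, and we write $c=\sigma\sigma^\top$. The unknown parameter is
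$$\theta=(\vartheta,\gamma)\in\Theta\times[\gamma_-,\gamma_+],\qquad\Theta\subset\R^p,\quad0<\gamma_-<\gamma_+,$$
and $N\to\infty$. We allow $p=0$, meaning that $b$ is known.

\subsection{Results and organisation of the paper}

Section \ref{sec:model} constructs the experiment and the limit $\mu_t$ of $\mu_t^{(N)}$. The main result, Theorem \ref{thm:lan} in Section \ref{sec:main}, is the LAN property with rate $\sqrt N$ for $\vartheta$ and rate $\sqrt{v_N}$ for $\gamma$. Let $\omega_d$ be the area of the unit sphere of $\R^d$ (with $\omega_1=2$), and let $\kappa=2-(d-2)/s$ for $s>0$. When $c=\Id$, the result for $\gamma$ reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
range & $v_N$ & Fisher information for $\gamma$\\ \hline
$s<d-2$ & $N$ & $\int_0^T\!\int|K\star\mu_t|^2\,d\mu_t\,dt$\\
$s=d-2$ & $N$ & $\int_0^T\!\int|K\star\mu_t|^2\,d\mu_t\,dt+\frac{\omega_d}{2\gamma}\int_0^T\|\mu_t\|_{L^2}^2\,dt$\\
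$s>d-2$ & $N^{\kappa}$ & $\frac{\omega_d}{s}\big(\frac s{2\gamma}\big)^\kappa\,\Gamma(\kappa)\int_0^T\|\mu_t\|_{L^2}^2\,dt$
\end{tabular}
\end{center}
Theorem \ref{thm:mle} shows that the maximum likelihood estimator is efficient. Section \ref{sec:ex} gives examples.

The table has a simple heuristic explanation. The repulsion within a pair competes with the noise at the distance $r_N=N^{-1/s}$, far below the typical spacing $N^{-1/d}$. At this scale the pair density should carry the Boltzmann factor $e^{-2\gamma g/N}$. Close pairs then contribute $\int|K|^2e^{-2\gamma g/N}\approx N^2r_N^{d-2}=N^\kappa$ to the observed information, and $\kappa\ge1$ exactly when $s\ge d-2$.

The main difficulty is to show that clusters of three or more particles do not disturb this count. We use Lyapunov functions of $k$ particles, corrected by a functional that controls the force at short range. Several ingredients are borrowed.
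\begin{itemize}
\item Following the dispersion of a subset of particles is an idea from the Keller-Segel system, see Fournier and Jourdain \cite{FJ}.
\item The correction is a localised interaction Morawetz functional \cite{CKSTT}. Morawetz estimates are used for kinetic particle systems in \cite{JW,NN}.
\item Gaussian kernels frozen along the flow of the drift come from the parametrix method, see \cite{MPZ}.
\item The short-range pair density is identified with a two-body corrector, as Hammond and Rezakhanlou \cite{HR} do for coagulating Brownian particles.
\end{itemize}
The proofs occupy Sections \ref{sec:proofs} and \ref{sec:remaining}. Four deterministic lemmas are proved in Section \ref{sec:app}.

\section{Construction and properties of the statistical model}\label{sec:model}

\subsection{Notation}

The space $\mathcal P_1$ of probability measures on $\R^d$ with a first moment carries the Wasserstein distance $\mathcal W_1$. We write $\nu(\varphi)=\int\varphi\,d\nu$ and $\mm_r(\nu)=\int|x|^r\nu(dx)$, and we identify a measure with its density. Balls are open, $\langle x\rangle=(1+|x|^2)^{1/2}$, $A:A'=\mathrm{tr}(A^\top A')$, and $[M]$ is the quadratic variation of $M$. The positive constants $C$ and $\cc$ may change at each occurrence and never depend on $N$.

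A {\it configuration} is a point $x\in(\R^d)^N$ with distinct coordinates. Its empirical measure is $\mu^x$, and we set $x_{ij}=x_i-x_j$ and
$$F_i(x)=\frac1N\sum_{j\ne i}K(x_{ij}),\qquad|F|^2=\sum_i|F_i|^2,\qquad H(x)=\frac1{2N}\sum_{i\ne j}g(x_{ij}).$$
Thus $F_i=-\nabla_iH$. Sums over several particle indices run over distinct indices unless we say otherwise.

\subsection{Model assumptions}

The following assumptions are in force throughout.

\begin{assumption}\label{a:init}
The law $\mu_0$ has a bounded density and moments of all orders.
\end{assumption}

\begin{assumption}\label{a:sigma}
The $d\times d$ matrix $\sigma(t,x)$ is measurable, and Lipschitz in $x$ uniformly in $t$. Moreover $\sigma_-^2\Id\le c\le\sigma_+^2\Id$ for some $\sigma_\pm>0$. If $s=0$, then $d\ge2$ and $c=\Id$.
\end{assumption}

\begin{assumption}\label{a:b}
The set $\Theta$ is compact and convex, with non-empty interior. The map $b:\Theta\times[0,T]\times\R^d\times\mathcal P_1\to\R^d$ is measurable, and of class $C^2$ in $\vartheta$. Uniformly in $(\vartheta,t)$, both $b$ and $\partial_\vartheta b$ are Lipschitz in $(x,\nu)$ and bounded at $(0,\delta_0)$, and $|\partial^2_\vartheta b|\le C(1+|x|^r+\mm_r(\nu))$ for some $r\ge1$.
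\end{assumption}

We freeze $b$ and $\sigma$ after time $T$, so that the assumptions hold for every horizon. Write $b_i^\theta=b(\vartheta;t,X^i_t,\mu_t^{(N)})+\gamma F_i(X_t)$ for the total drift.

\begin{prop}\label{prop:wp}
Equation \eqref{eq:sde} has a unique strong solution, and its particles never collide. Its laws $\PP^N_\theta$ on path space are mutually equivalent, and $\log(d\PP^N_{\theta'}/d\PP^N_\theta)=\ell^N(\theta')-\ell^N(\theta)$, where
$$\ell^N(\theta)=\sum_i\int_0^Tc^{-1}(t,X^i_t)b_i^\theta\cdot dX^i_t-\frac12\sum_i\int_0^T|\sigma^{-1}(t,X^i_t)b^\theta_i|^2dt.$$
\end{prop}

The proof is in Section \ref{sec:wp}.

\subsection{The limit McKean-Vlasov equation}

Set
\begin{align*}
L^\nu_t\varphi&=b(\vartheta;t,\cdot,\nu)\cdot\nabla\varphi+\tfrac12c(t,\cdot):\nabla^2\varphi,\\
\mathcal B(\nu,\varphi)&=\frac12\iint_{x\ne y}\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,\nu(dx)\nu(dy).
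\end{align*}
A {\it solution} on $[0,T']$ is a curve $\nu\in C([0,T'],\mathcal P_1)$ for which $\iint_{x\ne y}|x-y|^{-s}\nu_t(dx)\nu_t(dy)$ is integrable in $t$ and
\begin{equation}\label{eq:pde}
\nu_t(\varphi)=\mu_0(\varphi)+\int_0^t\big(\nu_u(L_u^{\nu_u}\varphi)+\gamma\mathcal B(\nu_u,\varphi)\big)du,\qquad\varphi\in C^2_c(\R^d).
\end{equation}

\begin{prop}\label{prop:pde}
There is a solution $\mu=\mu^\theta$ on $[0,T]$ with $\sup_t\|\mu_t\|_{L^q}<\infty$ for every $q\in[1,\infty)$. Any solution $\nu$ on $[0,T']\subset[0,T]$ such that $\sup_{t,y,r}r^{-a}\nu_t(B(y,r))<\infty$ for some $a>s$ coincides with $\mu$ on $[0,T']$.
\end{prop}

\begin{prop}\label{prop:mf}
Under $\PP^N_\theta$, $\sup_{t\le T}\mathcal W_1(\mu_t^{(N)},\mu_t)\to0$ in probability. For every $r\geq1$, $\sup_{t\le T}\mm_r(\mu^{(N)}_t)$ is bounded in probability and $\sup_{t\le T}\mm_r(\mu_t)<\infty$.
\end{prop}

The works quoted in the introduction contain statements of this kind in other settings. We give proofs in Sections \ref{sec:pde} and \ref{sec:apriori}, because we need them under Assumptions \ref{a:init}--\ref{a:b} and together with estimates at much smaller scales.

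\subsection{The information matrix, identifiability and non-degeneracy}

Recall that $\kappa=2-(d-2)/s$, and define
$$\big(v_N,\,\jmath(\gamma)\big)=\begin{cases}(N,\ 0)&\text{if }s<d-2,\\[2pt] \big(N,\ \frac{\omega_d}{2\gamma}\big)&\text{if }s=d-2,\\[2pt] \big(N^\kappa,\ \frac{\omega_d}s(\frac s{2\gamma})^\kappa\,\Gamma(\kappa)\big)&\text{if }s>d-2.\end{cases}$$
The {\it information of close encounters} is
$$\mathcal J(\theta)=\jmath(\gamma)\int_0^T\|\mu_t\|_{L^2}^2\,dt.$$
Let $\mathsf K_t=K\star\mu_t$ if $s\le d-2$, and $\mathsf K_t=0$ otherwise. By Proposition \ref{prop:pde}, $\mathsf K_t$ is continuous and bounded uniformly in $t$. With the $d\times(p+1)$ matrix $\mathsf A(t,x)=\big(\partial_\vartheta b(\vartheta;t,x,\mu_t),\,\mathsf K_t(x)\big)$, we set
\begin{equation}\label{eq:info}
\II(\theta)=\int_0^T\!\!\int_{\R^d}\mathsf A^\top c^{-1}\mathsf A\,d\mu_t\,dt+\mathrm{diag}\big(0,\dots,0,\mathcal J(\theta)\big).
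\end{equation}
Its upper left $p\times p$ block $\II_0(\theta)$ is given by the formula of \cite{DMH}.

\begin{defi}\label{def:id}
The model is non-degenerate at $\theta$ if $\II(\theta)$ is invertible. It is identifiable at $\theta$ if, for every $\theta'=(\vartheta',\gamma')\ne\theta$,
\begin{multline}\label{eq:ident}
\int_0^T\!\!\int\big|\sigma^{-1}\big(b(\vartheta';t,\cdot,\mu_t)-b(\vartheta;t,\cdot,\mu_t)+(\gamma'-\gamma)\mathsf K_t\big)\big|^2d\mu_t\,dt\\+(\gamma'-\gamma)^2\mathcal J(\theta)>0,
\end{multline}
where $\mu=\mu^\theta$.
\end{defi}

For $s\ge d-2$ we have $\mathcal J(\theta)>0$. Both conditions then reduce to their counterparts for known $\gamma$: the block $\II_0(\theta)$ is invertible, and \eqref{eq:ident} holds when $\gamma'=\gamma$. In particular, no Lipschitz drift can mask the strength of a Coulomb or super-Coulomb repulsion.

\section{Main results}\label{sec:main}

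\subsection{The LAN property}

Let $\Upsilon_N=\mathrm{diag}(\sqrt N,\dots,\sqrt N,\sqrt{v_N})$, and let $\theta_h=\theta+\Upsilon_N^{-1}h$ for $h\in\R^{p+1}$.

\begin{thm}\label{thm:lan}
Let $0\le s<d$, let Assumptions \ref{a:init}--\ref{a:b} hold, and let $\theta$ be an interior point of $\Theta\times[\gamma_-,\gamma_+]$.
\begin{enumerate}
\item[(i)] If $\gamma$ is known, the experiment is LAN at $\vartheta$ with rate $\sqrt N$ and information $\II_0(\theta)$.
\item[(ii)] Suppose that $s<d-2$ or that $c=\Id$. Then there are random vectors $\xi_N$, converging in law under $\PP^N_\theta$ to $\mathcal N(0,\II(\theta))$, such that for every $h\in\R^{p+1}$,
\begin{equation}\label{eq:lan}
\log\frac{d\PP^N_{\theta_h}}{d\PP^N_\theta}=h^\top\xi_N-\tfrac12h^\top\II(\theta)h+o_{\PP^N_\theta}(1).
\end{equation}
\end{enumerate}
\end{thm}

We make three comments. {\bf 1)} The LAN theorem of \cite{DMH} for the particle system therefore survives any Riesz repulsion of known strength. It also survives any sub-Coulomb repulsion of unknown strength, even though $K\notin L^2_{\rm loc}$ as soon as $s\ge d/2-1$. {\bf 2)} For $s=d-2$, the mean-field integral in \eqref{eq:info} is finite, but it underestimates the information on $\gamma$. For $s>d-2$, the rate $\sqrt N$ itself is wrong, and $\vartheta$ and $\gamma$ are asymptotically orthogonal. {\bf 3)} The theorem has some limitations. Unlike \cite{DMH}, we require a bounded initial density and a convex $\Theta$, and we do not consider independent McKean-Vlasov copies. The exponent $s$ is known. For $s\ge d-2$, we identify the information on $\gamma$ only when $c=\Id$, or a constant multiple of $\Id$ after rescaling space.

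Call $w:\R^{p+1}\to[0,\infty)$ a {\it loss function} if it is bounded, continuous, symmetric and has convex sublevel sets. The H\'ajek-Le Cam minimax theorem \cite[Section II.12]{IH} gives the following lower bound.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:lan}(ii), suppose that the model is non-degenerate at $\theta$, and let $Z\sim\mathcal N(0,\II(\theta)^{-1})$. For all estimators $\widetilde\theta_N$ and every loss function $w$,
$$\lim_{L\to\infty}\liminf_{N\to\infty}\sup_{|h|\le L}\E_{\PP^N_{\theta_h}}\big[w\big(\Upsilon_N(\widetilde\theta_N-\theta_h)\big)\big]\ge\E[w(Z)].$$
\end{cor}

\subsection{Maximum likelihood estimation}

\begin{thm}\label{thm:mle}
In the setting of Corollary \ref{cor}, suppose also that the model is identifiable at $\theta$. Then $\ell^N$ has a continuous version, and any measurable maximiser $\widehat\theta_N$ satisfies, under $\PP^N_\theta$,
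$$\Upsilon_N(\widehat\theta_N-\theta)=\II(\theta)^{-1}\xi_N+o_{\PP^N_\theta}(1)\longrightarrow\mathcal N\big(0,\II(\theta)^{-1}\big)\quad\text{in law}.$$
It attains the bound of Corollary \ref{cor}: for every $L>0$ and every loss function $w$,
$$\lim_{N\to\infty}\sup_{|h|\le L}\E_{\PP^N_{\theta_h}}\big[w\big(\Upsilon_N(\widehat\theta_N-\theta_h)\big)\big]=\E[w(Z)].$$
\end{thm}

This optimality is local and concerns bounded losses. We do not prove the analogues of the global and polynomial-loss statements of \cite{DMH}.

\section{Examples}\label{sec:ex}

\subsection{The free Riesz gas}

Take $b=0$ and $c=\Id$. By It\^o's formula, $\widehat\gamma_N$ is the projection on $[\gamma_-,\gamma_+]$ of
$$\frac{H(X_0)-H(X_T)+\frac{s+2-d}{2N}\sum_{i\ne j}\int_0^T|X^i_t-X^j_t|^{-s-2}dt}{\int_0^T|F(X_t)|^2dt}.$$
The conditions of Definition \ref{def:id} always hold. For $s\ge d-2$ this is because $\mathcal J>0$. For $s<d-2$ it follows from $\int x\cdot\mathsf K_t(x)\mu_t(dx)=\frac12\iint|x-y|^{-s}\mu_t(dx)\mu_t(dy)>0$.

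\subsection{Gases in a harmonic trap}

Take $b=-\vartheta x$, $c=\Id$ and $s\ge d-2$. Then $\II_0(\theta)=\int_0^T\mm_2(\mu_t)dt>0$, so Theorem \ref{thm:mle} applies. In the plane, the logarithmic gas has rate $\sqrt N$ and $\jmath=\pi/\gamma$, whereas every $s\in(0,2)$ gives the rate $N$ and $\jmath=\pi s/(2\gamma^2)$. In dimension three, the Coulomb gas has rate $\sqrt N$ and $\jmath=2\pi/\gamma$, whereas $s=2$ gives the rate $N^{3/4}$ and $\jmath=(\pi/\gamma)^{3/2}$.

\section{Proof of the main results}\label{sec:proofs}

From now on $\theta$ is fixed and $\PP=\PP^N_\theta$. All estimates are meant for $N$ large enough.

\subsection{Preliminaries: a priori bounds}\label{sec:prelim}

Take $a\in(s,d)$ with $a-s<\frac12$, and put
$$\beta=a-s,\qquad\alpha=\frac\beta{2s+2},\qquad\lambda=N^{-1/a},\qquad r_N=N^{-1/s}\ \ (\text{if }s>0).$$
Given an integer $\Lambda\ge1$, let $\mathcal M$ be the set of configurations such that
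\begin{equation}\label{eq:M}
\mm_1(\mu^x)\le\Lambda,\qquad\mu^x(B(y,r))\le\Lambda r^a\quad\text{for all }y\in\R^d,\ r\ge\lambda.
\end{equation}
On $\mathcal M$, a ball of radius $\lambda$ contains at most $\Lambda$ particles. Let $\tau=\inf\{t:X_t\notin\mathcal M\}\wedge T$. Constants may depend on $a$ and $\Lambda$. Define
$$D_i=\frac1N\sum_{j\ne i}|x_{ij}|^{-s-1},\qquad V_i(\rho)=\frac1N\sum_{j\ne i}\frac{|x_{ij}|\wedge\rho}{|x_{ij}|^{s+1}}.$$

\begin{lem}\label{lem:elem}
On $\mathcal M$, for every $i$ and every $\rho\ge\lambda$,
\begin{gather}
\frac1N\sum_{j:\,|x_{ij}|\ge\lambda}\frac{|x_{ij}|\wedge\rho}{|x_{ij}|^{s+1}}\le C\rho^\beta,\qquad\frac1N\sum_{j:\,|x_{ij}|\ge\rho}|x_{ij}|^{-s-1}\le C\rho^{\beta-1},\label{eq:far}\\
V_i(\rho)\le C\rho^\beta+C\lambda^{2\alpha}(1+\lambda D_i).\label{eq:V}
\end{gather}
If $s>0$ and $0<\delta\le1$, we also have on $\mathcal M$
\begin{equation}\label{eq:core}
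\frac1N\sum_{i,j:\,|x_{ij}|\le\delta r_N}|x_{ij}|^{-s-2}\le C\delta^s|F|^2.
\end{equation}
\end{lem}

The proof is in Section \ref{app:elem}. Let $w$ be a function on $(\R^d)^k$, and let $S$ run over ordered $k$-tuples of distinct indices. We write
$$U[w]=N^{-k}\sum_Sw(x_S),\qquad W_i=N^{-k}\sum_{S\ni i}w(x_S),\qquad U^+[w]=\sum_iW_i\,(1+\lambda D_i),$$
so that $\sum_iW_i=kU[w]$. Finally, set
$$R_k(y_1,\dots,y_k)=\Big(\lambda^2+\sum_{l<m}|y_l-y_m|^2\Big)^{1/2},\qquad\|\Phi\|_\tau=\E\int_0^\tau|\Phi(X_t)|\,dt.$$

\begin{prop}\label{prop:apriori}
For every $a$ as above, there is $\Lambda$ such that $\PP(\tau=T)\to1$. Moreover $\|U^+[w]\|_\tau\le C$ for $k=1$ and $w=1$, and for $k\ge2$ and $w=R_k^{-q}$ with $\frac12<q<d(k-1)$.
\end{prop}

This is proved in Section \ref{sec:apriori}. Taking $k=1,2,3$ and using \eqref{eq:V}, we get for $\rho\ge\lambda$ and $\frac12<q<d$
\begin{align}
\Big\|N^{-1}\sum_iV_i(\rho)\Big\|_\tau&\le C(\rho^\beta+\lambda^{2\alpha}),\label{eq:one}\\
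\Big\|N^{-2}\sum_{i,j}(\lambda+|x_{ij}|)^{-q}(1+\lambda D_i)\Big\|_\tau&\le C,\label{eq:two}\\
\Big\|N^{-3}\sum_{i,j,l}\one_{\{|x_{ij}|\le\rho,\,|x_{il}|\le\rho\}}\lambda D_i\Big\|_\tau&\le C\rho^{2q}.\label{eq:three}
\end{align}
If $s>0$, then $(r_N+r)^{-q}\le1+C(\lambda+r)^{-qa/s}$ for all $r\geq0$. Hence, for a given $q\in(\frac12,d)$ and $a$ close enough to $s$,
\begin{equation}\label{eq:twobis}
\Big\|N^{-2}\sum_{i,j}(r_N+|x_{ij}|)^{-q}\Big\|_\tau\le C.
\end{equation}
Below we require finitely many times that $a$ be close to $s$, in a way that depends only on $d$ and $s$.

\subsection{Preliminaries: the information carried by close pairs}

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\eps\in(0,1)$, put
$$\chi_\eps(x)=\chi(|x|/\eps),\qquad\eta_\eps(x)=-\frac{\chi'(|x|/\eps)}{\omega_d\,\eps\,|x|^{d-1}},\qquad g^\eps(x)=\int_{|x|}^\infty\frac{\chi(r/\eps)}{r^{s+1}}dr.$$
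Then $\eta_\eps$ is a smooth probability density, $-\nabla g^\eps=K\chi_\eps$, and for $x\neq0$
\begin{equation}\label{eq:lap}
\Delta g^\eps=(s+2-d)|x|^{-s-2}\chi_\eps+\omega_d|x|^{d-2-s}\eta_\eps.
\end{equation}
Define $F^\eps_i$ and $H^\eps$ as $F_i$ and $H$, with $K\chi_\eps$ and $g^\eps$ in place of $K$ and $g$. We write $Z_{N,\eps}=o_*(1)$ if $\lim_{\eps\to0}\limsup_N\PP(|Z_{N,\eps}|>z)=0$ for every $z>0$. To prove such a statement we may work on $\{\tau=T\}$.

Since $K$ is odd, every Lipschitz vector field $\phi$ satisfies
\begin{equation}\label{eq:sym}
\Big|\sum_i\phi(x_i)\cdot F_i^\eps\Big|\le\mathrm{Lip}(\phi)\sum_iV_i(\eps),\qquad\text{and}\qquad\frac1N\int_0^T\sum_iV_i(\eps)\,dt=o_*(1)
\end{equation}
by \eqref{eq:one}.

When $s\le d-2$ we have two more estimates. The kernel $K(1-\chi_\eps)$ is Lipschitz, and $\sup_t\|(K\chi_\eps)\star\mu_t\|_\infty\to0$ by H\"older's inequality. Proposition \ref{prop:mf} therefore gives
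\begin{equation}\label{eq:split}
\sup_{t\le T}\max_i\big|F_i(X_t)-F_i^\eps(X_t)-\mathsf K_t(X^i_t)\big|=o_*(1).
\end{equation}
Next, let $Q^\eps=N^{-2}\sum_{|x_{ij}|\le\eps}|x_{ij}|^{-s-1}$ and take $q\in(a+1,d)$ in \eqref{eq:two}. The pairs with $|x_{ij}|\ge\lambda$ contribute at most $C\eps^{q-s-1}$ to $\|Q^\eps\|_\tau$. The others contribute at most $C\lambda^{q-a-1}$, because $|x_{ij}|^{-s-1}\le\lambda^{-a}D_i$. Thus
\begin{equation}\label{eq:Q}
N^{-1}\sum_i|F_i^\eps|\le Q^\eps,\qquad\int_0^TQ^\eps\,dt=o_*(1).
\end{equation}

\begin{prop}\label{prop:close}
If $s<d-2$ or $c=\Id$, then $v_N^{-1}\int_0^T|F^\eps(X_t)|^2dt=\mathcal J(\theta)+o_*(1)$.
\end{prop}

\begin{proof}
Let $\zeta\in C^1([0,T])$ be non-negative with $\zeta(T)=0$. Set
$$J=\int_0^T\zeta\,|F^\eps(X_t)|^2dt,\qquad\mathcal E=\int_0^T\zeta\,\|\mu_t\|_{L^2}^2dt.$$
We show that $J/v_N=\jmath(\gamma)\mathcal E+o_*(1)$. The proposition follows by applying this with the horizon $T+1$ to functions $\zeta$ that approximate $\one_{[0,T]}$ from above and from below. By Propositions \ref{prop:pde} and \ref{prop:mf},
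\begin{equation}\label{eq:lln}
\int_0^T\zeta\,N^{-2}\sum_{i,j}\eta_\eps(X^i_t-X^j_t)\,dt=\mathcal E+o_*(1).
\end{equation}

\smallskip\noindent{\it Step 1. (Energy balance.)}
Let $\mathcal T=N^{-1}\sum_{i,j}c(t,x_i):\nabla^2g^\eps(x_{ij})$. It\^o's formula for $\zeta(t)H^\eps(X_t)$ gives
\begin{align*}
\gamma J={}&\frac12\int_0^T\zeta\mathcal T\,dt+\zeta(0)H^\eps(X_0)+\int_0^T\zeta'H^\eps\,dt-M_T\\
&-\int_0^T\zeta\sum_iF_i^\eps\cdot\big(b(\vartheta;t,X^i_t,\mu^{(N)}_t)+\gamma(F_i-F_i^\eps)\big)dt,
\end{align*}
where $M$ is a continuous local martingale with $[M]_T\le CJ$. By the exponential martingale inequality, $|M_T|\le N^{-1/3}[M]_T+N^{2/3}$ with probability tending to one.

We have $\E[H^\eps(X_0)]\le CN\int g^\eps$, and $\int g^\eps\to0$ as $\eps\to0$. Also $H^\eps\le C\sum_iV_i(\eps)$ if $s>0$, and $H^\eps\le NQ^\eps$ if $s=0$. The term with $b$ is controlled by \eqref{eq:sym}. If $s\le d-2$, the term with $F_i-F_i^\eps$ is $N\,o_*(1)$ by \eqref{eq:split} and \eqref{eq:Q}. If $s>d-2$, it is $O_\PP(N)=o_\PP(v_N)$ for fixed $\eps$, by \eqref{eq:sym} with $\phi=(K(1-\chi_\eps))\star\mu^{(N)}_t$. Therefore
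\begin{equation}\label{eq:balance}
\big(\gamma+o_\PP(1)\big)\frac J{v_N}=\frac1{2v_N}\int_0^T\zeta\mathcal T\,dt+o_*(1).
\end{equation}

\smallskip\noindent{\it Step 2. (The range $s\le d-2$.)}
If $s=d-2$, then $\Delta g^\eps=\omega_d\eta_\eps$, and the claim follows from \eqref{eq:lln} and \eqref{eq:balance}. If $s<d-2$ and $c=\Id$, then $\Delta g^\eps\le\omega_d\eps^{d-2-s}\eta_\eps$, and the same two relations give $J/N=o_*(1)$.

It remains to treat $0<s<d-2$ with a general $c$. We have $|\nabla^2g^\eps|\le C|x|^{-s-2}\one_{\{|x|\le\eps\}}$. Fix $q\in(s+2,d)$ and $\delta\in(0,1)$. Applying \eqref{eq:core} to the pairs closer than $\delta r_N$, we find
$$|\mathcal T|\le C\delta^s|F|^2+C_\delta\,\eps^{q-s-2}N^{-1}\sum_{i,j}(r_N+|x_{ij}|)^{-q}.$$
By \eqref{eq:twobis} and \eqref{eq:split}, the right-hand side of \eqref{eq:balance} is at most $C\delta^s(J/N+1)+o_*(1)$. Since $\delta$ is arbitrary, $J/N=o_*(1)$.

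\smallskip\noindent{\it Step 3. (The Boltzmann factor.)}
From now on $s>d-2$, so that $s>0$ and $c=\Id$. Let $f$ be continuous, radial and zero near the origin, with $|f(x)|\le C|x|^{-s-2}$. Let $\bar f=\int_{\R^d}fe^{-2\gamma g}$. We claim that
\begin{equation}\label{eq:boltz}
\int_0^T\zeta\,N^{-2}r_N^{-d}\sum_{i,j}f\Big(\frac{X^i_t-X^j_t}{r_N}\Big)dt\longrightarrow\bar f\,\mathcal E\quad\text{in probability}.
\end{equation}
Viewing $f$ and $g$ as functions of the radius, set
$$\psi'(r)=r^{1-d}e^{2\gamma g(r)}\int_0^rf(u)e^{-2\gamma g(u)}u^{d-1}du.$$
This is the radial derivative of a solution of $\Delta\psi+2\gamma K\cdot\nabla\psi=f$. It vanishes near $0$, and $r^{d-1}\psi'(r)\to\bar f/\omega_d$ as $r\to\infty$. Let $\psi_N$ be the radial $C^2$ function that vanishes for $|z|\ge\eps$ and has radial derivative $r_N^{1-d}\psi'(|z|/r_N)\chi_\eps(z)$. Writing $z^*=r_N+|z|$, we have, with $C$ independent of $\eps$,
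\begin{equation}\label{eq:psi}
|\psi_N(z)|\le C\eps(z^*)^{1-d},\qquad|\nabla\psi_N(z)|\le C(z^*)^{1-d},\qquad|\nabla^2\psi_N(z)|\le C(z^*)^{-d}.
\end{equation}
Since $N^{-1}K(z)=r_N^{-1}K(z/r_N)$, we have for fixed $\eps$, uniformly in $z$,
\begin{equation}\label{eq:poisson}
\Delta\psi_N+\tfrac{2\gamma}NK\cdot\nabla\psi_N=r_N^{-d}f(\cdot/r_N)-\bar f\,\eta_\eps+o(1).
\end{equation}

Apply It\^o's formula to $\zeta(t)\Psi(X_t)$, where $\Psi=N^{-2}\sum_{i,j}\psi_N(x_{ij})$. The noise and the force within each pair produce the left-hand side of \eqref{eq:poisson}. In view of \eqref{eq:lln}, the claim \eqref{eq:boltz} follows once all the other terms are shown to be $o_*(1)$.

First, $\E|\Psi(X_0)|\le C\eps^2$. Since $b$ is Lipschitz, the integrands that contain $\zeta'$ or $b$ are at most $C\eps N^{-2}\sum_{|x_{ij}|\le\eps}(x^*_{ij})^{1-d}$. By \eqref{eq:twobis}, their norm $\|\cdot\|_\tau$ is at most $C\eps$.

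Next we treat the martingale. On $\mathcal M$ we have $N^{-1}\sum_{j:|x_{ij}|\le\eps}(x^*_{ij})^{-s}\le C$, by \eqref{eq:far} and because $Nr_N^s=1$. The Cauchy-Schwarz inequality gives
$$\sum_i|\nabla_i\Psi|^2\le CN^{-3}\sum_{i,j:\,|x_{ij}|\le\eps}(x_{ij}^*)^{-(2d-2-s)}.$$
As $2d-2-s<d$, the quadratic variation at time $\tau$ has expectation $O(1/N)$ by \eqref{eq:twobis}.

The last term comes from the force exerted by a third particle. Its integrand is $\gamma\zeta\mathcal R$, where
$$\mathcal R=\frac2{N^3}\sum_{i,j,l}\nabla\psi_N(x_{ij})\cdot K(x_{il})=\frac1{N^3}\sum_{i,j,l}\big(\nabla\psi_N(x_{ij})-\nabla\psi_N(x_{lj})\big)\cdot K(x_{il}).$$
If $|z|\le|z'|$, then \eqref{eq:psi} gives $|\nabla\psi_N(z)-\nabla\psi_N(z')|\le C\one_{\{|z|\le\eps\}}(z^*)^{-d}(|z-z'|\wedge z^*)$. By symmetry in $i$ and $l$,
$$|\mathcal R|\le\frac C{N^3}\sum_{i,j,l}\one_{\{|x_{ij}|\le\eps\}}(x_{ij}^*)^{-d}\,\frac{|x_{il}|\wedge x_{ij}^*}{|x_{il}|^{s+1}}.$$
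Let $\rho_N=r_N^{(3d+s)/(4d)}$. It exceeds $\lambda=r_N^{s/a}$ when $a$ is close to $s$. We split the last sum into three parts, with $q\in(\frac12,d)$ to be chosen.
\begin{itemize}
\item $|x_{ij}|\ge\lambda$. The average over $l$ is at most $V_i(x^*_{ij})\le C(x_{ij}^*)^{2\alpha}(1+\lambda D_i)$, by \eqref{eq:V}. By \eqref{eq:two} with exponent $d-\alpha$, this part has norm $\|\cdot\|_\tau$ at most $C\eps^\alpha$.
\item $|x_{ij}|<\lambda$ and $|x_{il}|\ge\rho_N$. By \eqref{eq:far} and \eqref{eq:two}, the norm is at most $Cr_N^{1-d}\rho_N^{-1}\lambda^q$.
\item $|x_{ij}|<\lambda$ and $|x_{il}|<\rho_N$. By $|x_{il}|^{-s-1}\le ND_i$ and \eqref{eq:three}, the norm is at most $Cr_N^{1-d}N\lambda^{-1}\rho_N^{2q}$.
\end{itemize}
The last two bounds are powers of $r_N$. As $a\to s$ and $q\to d$, their exponents tend to $(d-s)/(4d)>0$ and $(d-s)/2>0$. Both bounds thus tend to zero for suitable $a$ and $q$, and \eqref{eq:boltz} is proved.

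\smallskip\noindent{\it Step 4. (Conclusion for $s>d-2$.)}
By \eqref{eq:lap}, the function $\Delta g^\eps-\Delta g$ is bounded for fixed $\eps$. Since $v_N=N^2r_N^{d-2}\gg N$,
$$v_N^{-1}\mathcal T=N^{-2}r_N^{-d}\sum_{i,j}\Delta g(x_{ij}/r_N)+o(1).$$
Write $\Delta g=(1-\chi_\delta)\Delta g+\chi_\delta\Delta g$. We apply \eqref{eq:boltz} to the first term. By \eqref{eq:core}, the second term contributes at most $C\delta^s|F|^2/v_N\le C\delta^s|F^\eps|^2/v_N+o(1)$. Inserting this in \eqref{eq:balance} and letting $\delta\to0$, we obtain
$$\frac J{v_N}=\frac{\mathcal E}{2\gamma}\int_{\R^d}\Delta g\,e^{-2\gamma g}+o_*(1).$$
An integration by parts has no boundary term, because $s>d-2$. The substitution $u=2\gamma r^{-s}/s$ then gives
\[\frac1{2\gamma}\int\Delta g\,e^{-2\gamma g}=\int|K|^2e^{-2\gamma g}=\omega_d\int_0^\infty r^{d-3-2s}e^{-2\gamma r^{-s}/s}dr=\jmath(\gamma).\qedhere\]
\end{proof}

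\subsection{Proof of Theorem \ref{thm:lan}}

\noindent{\it Step 1. (Expansion.)}
Let $\partial_\vartheta b([\vartheta,\vartheta'];\cdot)$ be the average of $\partial_\vartheta b$ over the segment from $\vartheta$ to $\vartheta'$. Let $\II(\theta,\vartheta')$ be the matrix \eqref{eq:info} with this average in place of $\partial_\vartheta b(\vartheta;\cdot)$. Set
\begin{gather*}
\mathsf A_i(\vartheta')=\sigma^{-1}(t,X^i_t)\Big(\partial_\vartheta b([\vartheta,\vartheta'];t,X^i_t,\mu_t^{(N)}),\ F_i(X_t)\Big)\Upsilon_N^{-1},\\
\II_N(\vartheta')=\sum_i\int_0^T\mathsf A_i(\vartheta')^\top\mathsf A_i(\vartheta')\,dt.
\end{gather*}
With $\theta_h=(\vartheta_h,\gamma_h)$, Proposition \ref{prop:wp} gives
\begin{equation}\label{eq:exact}
\ell^N(\theta_h)-\ell^N(\theta)=M_T(h)-\tfrac12h^\top\II_N(\vartheta_h)h,\qquad M_t(h)=\sum_i\int_0^t\mathsf A_i(\vartheta_h)h\cdot dB^i.
\end{equation}

\smallskip\noindent{\it Step 2. (The observed information.)}
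In the setting of (ii), we prove that
\begin{equation}\label{eq:unif}
\sup_{\vartheta'\in\Theta}|\II_N(\vartheta')-\II(\theta,\vartheta')|\to0\quad\text{in probability}.
\end{equation}
First fix $\vartheta'$. By Proposition \ref{prop:mf}, $\int_0^T\mu^{(N)}_t(\varphi_t)dt\to\int_0^T\mu_t(\varphi_t)dt$ in probability whenever $\varphi_t$ is continuous, with polynomial growth uniformly in $t$. Since $\partial_\vartheta b$ is Lipschitz in the measure, the upper left block converges. This holds for every $s$ and $c$.

Let $s\le d-2$. Use \eqref{eq:split} to replace $F_i$ by $\mathsf K_t(X^i_t)+F_i^\eps$, and expand. The terms without $F^\eps$ converge to the mean-field integral. The term quadratic in $F^\eps$ is $\mathcal J(\theta)+o_*(1)$ by Proposition \ref{prop:close}, since either $\mathcal J(\theta)=0$ or $c=\Id$. The terms linear in $F^\eps$ are $o_*(1)$. For $s<d-2$ this follows from the Cauchy-Schwarz inequality. For $s=d-2$ it follows from \eqref{eq:sym} for the product with $\partial_\vartheta b$, and from \eqref{eq:Q} for the product with $\mathsf K_t$.

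Let $s>d-2$. Then $|F_i-F_i^\eps|\le C_\eps$ and $N=o(v_N)$. The last diagonal entry tends to $\mathcal J(\theta)$ by Proposition \ref{prop:close}. By \eqref{eq:sym}, the other entries of the last row are $O_\PP(N)/\sqrt{Nv_N}=o_\PP(1)$.

Finally, the bound on $\partial^2_\vartheta b$, the moment bounds and the Cauchy-Schwarz inequality show that $\II_N$ is Lipschitz on $\Theta$ with a constant that is $O_\PP(1)$. The limit is Lipschitz too, and \eqref{eq:unif} follows by compactness.

\smallskip\noindent{\it Step 3. (The Gaussian limit.)}
Put $\xi_N=\sum_i\int_0^T\mathsf A_i(\vartheta)^\top dB^i$. It is the terminal value of a continuous local martingale whose quadratic variation $\II_N(\vartheta)$ tends to $\II(\theta)$ in probability. The martingale central limit theorem gives $\xi_N\to\mathcal N(0,\II(\theta))$. The quadratic variation of $M_T(h)-h^\top\xi_N$ is $O_\PP(1/N)$, by the bound on $\partial_\vartheta^2b$. Together with \eqref{eq:exact} and \eqref{eq:unif}, this proves (ii). If the last coordinate of $h$ is zero, only the upper left block is involved, which proves (i).\qed

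\subsection{Proof of Theorem \ref{thm:mle}}

Let $\mathcal H_N$ be the compact convex set of all $h$ such that $\theta_h\in\Theta\times[\gamma_-,\gamma_+]$.

\smallskip\noindent{\it Step 1. (Coercivity.)}
For $z=\theta'-\theta$, the left-hand side of \eqref{eq:ident} equals $z^\top\II(\theta,\vartheta')z$. It is at least $\cc|z|^2$: near $\theta$ by non-degeneracy, and elsewhere by identifiability and compactness. If $s>d-2$ and $h=\Upsilon_Nz$, the block diagonal form of the matrix gives
$$h^\top\II(\theta,\vartheta')h=Nz^\top\II(\theta,\vartheta')z+(v_N-N)\mathcal J(\theta)(\gamma'-\gamma)^2.$$
In all cases, therefore, $h^\top\II(\theta,\vartheta_h)h\ge\cc|h|^2$ on $\mathcal H_N$. By \eqref{eq:unif}, a bound of the same form holds for $\II_N(\vartheta_h)$ with probability tending to one.

\smallskip\noindent{\it Step 2. (A maximal inequality.)}
We have $[M(h)-M(h')]_t\le C|h-h'|^2Y_t$, where
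$$Y_t=\int_0^t\big(1+\mm_2(\mu_u^{(N)})+v_N^{-1}|F(X_u)|^2\big)du.$$
The variable $Y_T$ is almost surely finite and bounded in probability. Stop all the martingales when $Y$ reaches a large level $A$. By the Burkholder-Davis-Gundy inequality, the stopped field $M^A$ satisfies
$$\E|M^A_T(h)-M^A_T(h')|^r\le C_{A,r}|h-h'|^r\qquad(r\ge2).$$
Extend it to $\R^{p+1}$ by projecting on $\mathcal H_N$. Kolmogorov's criterion provides a continuous version, which is tight for locally uniform convergence. By scaling, it also gives $\E\sup_{|h|\le L}|M^A_T(h)|\le C_AL$. Letting $A\to\infty$, we see that $\ell^N$ has a continuous version and that \eqref{eq:lan} holds uniformly on bounded sets of $h$.

\smallskip\noindent{\it Step 3. (Conclusion.)}
The point $\widehat h_N=\Upsilon_N(\widehat\theta_N-\theta)$ makes \eqref{eq:exact} non-negative. Summing Markov's inequality over the shells $2^n<|h|\le2^{n+1}$, we get
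$$\PP(|\widehat h_N|>2^m)\le\PP(Y_T\ge A)+C_A\sum_{n\ge m}2^{-n}+o(1).$$
Hence $\widehat h_N=O_\PP(1)$. The uniform form of \eqref{eq:lan} then yields $\widehat h_N=\II(\theta)^{-1}\xi_N+o_\PP(1)$. If $h_N\to h$, Le Cam's third lemma shows that $\widehat h_N-h_N\to Z$ in law under $\PP^N_{\theta_{h_N}}$. This gives the last assertion.\qed

\section{Remaining proofs}\label{sec:remaining}

The space-time generator of \eqref{eq:sde} is $\mathcal L=\mathcal L^0+\gamma\sum_iF_i\cdot\nabla_i$. Here $\mathcal L^0$ is $\partial_t$ plus the sum over $i$ of the operators $L_t^{\mu^x}$ acting on $x_i$.

\subsection{Proof of Proposition \ref{prop:wp}}\label{sec:wp}

The coefficients are locally Lipschitz on the set of configurations, so it suffices to find a Lyapunov function. Let $\varrho=|x_{ij}|$ be the smallest distance between two particles. Put $e=x_{ij}/\varrho$ and $I=\{l:e\cdot x_l\ge e\cdot x_i\}$. The forces within $I$ cancel, and $e\cdot K(x_{lm})>0$ for $l\in I$ and $m\notin I$. Therefore
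\begin{equation}\label{eq:plane}
\sum_{l\in I}e\cdot F_l\ge N^{-1}\varrho^{-s-1},
\end{equation}
and $|F|^2\ge N^{-3}\varrho^{-2s-2}$.

For a suitable $C_N$, the function $\Phi=H+|x|^2+C_N$ is at least $1+|x|^2/2$ and blows up at collisions. It satisfies
$$\mathcal L\Phi\le-\tfrac\gamma2|F|^2+\tfrac12\sum_ic(t,x_i):\nabla_i^2H+C'_N(1+|x|^2).$$
If $s>0$, the middle term is $O(\varrho^{-s-2})$, so the first term absorbs it up to a constant. If $s=0$, the middle term is non-positive, since $c=\Id$ and $d\ge2$. Thus $\mathcal L\Phi\le C''_N\Phi$, which rules out collisions and explosion.

Girsanov's theorem applies up to the first time at which $\Phi\geq n$. Under every $\PP^N_\theta$, this time almost surely exceeds $T$ for large $n$. Equivalence and the likelihood formula follow.\qed

\subsection{Gaussian test functions}\label{sec:gauss}

Let $y_t$ solve $\dot y_t=b(\vartheta;t,y_t,\delta_0)$ with $y_0=y$. Uniformly in $t\le T+2$, the map $y\mapsto y_t$ is bi-Lipschitz and $\langle y_t\rangle$ is comparable to $\langle y\rangle$. Let $\lambda\in(0,1]$ and $0\le t\le u\le T+2$. Denote by $G=G^{u,y}(t,\cdot)$ the Gaussian density with mean $y_t$ and covariance $\lambda^2\Id+\int_t^uc(t',y_{t'})dt'$. For a small $\cc$, put
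$$\rho^2=\lambda^2+u-t,\qquad\overline G(x)=\rho^{-d}\exp(-\cc|x-y_t|^2/\rho^2).$$
The function $G$ solves the backward equation with coefficients frozen at $(y_t,\delta_0)$. The true coefficients are Lipschitz, so whenever $\mm_1(\nu)$ stays bounded,
\begin{equation}\label{eq:G1}
|\nabla G|+|(\partial_t+L_t^\nu)G|\le C\rho^{-1}\overline G.
\end{equation}
For $x,x'\in(\R^d)^k$, we bound the Hessian of $G^{\otimes k}$ if $|x-x'|\le\rho$, and its gradient otherwise. This gives
\begin{equation}\label{eq:G2}
|\nabla G^{\otimes k}(x)-\nabla G^{\otimes k}(x')|\le C\rho^{-2}\big(\overline G^{\otimes k}(x)+\overline G^{\otimes k}(x')\big)\big(|x-x'|\wedge\rho\big).
\end{equation}
The constants do not depend on $\lambda$.

\subsection{Proof of Proposition \ref{prop:pde}}\label{sec:pde}

We use the following compactness lemma, proved in Section \ref{app:stab}.

\begin{lem}\label{lem:stab}
Let $K_n$ and $K_\infty$ be odd kernels, continuous away from $0$ and bounded in norm by $|K|$. Suppose that $K_n=K_\infty$ outside balls shrinking to $0$. Let $\nu^n\in C([0,T_n],\mathcal P_1)$, with $T_n\le T$, have uniformly bounded second moments. Suppose that, for each $\varphi$ in a countable dense subset of $C^2_c$, the curve $\nu^n$ satisfies \eqref{eq:pde} with kernel $K_n$ up to an error that tends to $0$ uniformly in $t$. Suppose finally that
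\begin{equation}\label{eq:diag}
\lim_{\eps\to0}\limsup_n\int_0^{T_n}\!\!\iint_{0<|x-y|\le\eps}|x-y|^{-s}\nu^n_t(dx)\nu^n_t(dy)\,dt=0.
\end{equation}
Then, along a subsequence, $T_n\to T_\infty$ and $\nu^n_{\cdot\wedge T_n}$ converges uniformly in $\mathcal W_1$. The limit is a solution on $[0,T_\infty]$ with kernel $K_\infty$.
\end{lem}

\noindent{\it Step 1. (An $L^q$ estimate.)}
We quote two facts from Bogachev, R\"ockner and Shaposhnikov \cite[Sections 2 and 3]{BRS}. Let $(\nu_t)_{t<T'}$ be a probability solution of a linear Fokker-Planck equation, started from $\mu_0$ as in Assumption \ref{a:init}. Suppose that the diffusion matrix is bounded, uniformly elliptic and uniformly Lipschitz in $x$, and that the drift and $|x|$ belong to $L^r(\nu_t(dx)dt)$ for every finite $r$. Then, on $[0,T'']\times\R^d$ with $T''<T'$, the density $\nu$ is bounded and $|\nabla\nu|^2/\nu$ is integrable. The loss in the horizon is harmless, since $T$ is arbitrary.

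For $0<\eps<\eta<1$, set
$$K_\eta(x)=K(x)\,(1\wedge|x|/\eta)^{(s+2-d)_+},\qquad K_{\eta,\eps}(x)=K_\eta(x)\,(1\wedge|x|/\eps)^d.$$
Let $\nu$ be a solution with kernel $\widetilde K\in\{K_\eta,K_{\eta,\eps}\}$ such that $|\widetilde K|\star\nu$ is bounded. Its drift has linear growth, so all its moments are bounded and the two facts apply. Hence $\nu$ is bounded, $\nu\in L^2_tH^1_x$ and $\partial_t\nu\in L^2_tH^{-1}_x$. We may test the equation, written in divergence form, with $\nu^{q-1}$ for $q\ge2$. Since $\mathrm{div}\,b$ and $\nabla c$ are bounded, ellipticity gives
\begin{equation}\label{eq:Lq}
\frac d{dt}\int\nu_t^q\le C_q\int\nu_t^q-\gamma(q-1)\int\nu_t^q\,\mathrm{div}(\widetilde K\star\nu_t).
\end{equation}

\smallskip\noindent{\it Step 2. (Existence.)}
The kernel $K_{\eta,\eps}$ is bounded and Lipschitz, so a solution with this kernel exists by the classical fixed point argument \cite{Szn}. We have $\mathrm{div}K_{\eta,\eps}\ge-C_\eta$. Thus \eqref{eq:Lq} bounds all $L^q$ norms uniformly in $\eps$. Because $s<d$, these bounds imply \eqref{eq:diag}. Testing with $|x|^2$, they also bound the second moments. Lemma \ref{lem:stab} provides a solution with kernel $K_\eta$ that is bounded in every $L^q$. If $s\le d-2$, then $K_\eta=K$ and we are done.

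Let $s>d-2$. Since $|K_\eta|\le C_\eta|x|^{1-d}$, the function $|K_\eta|\star\nu$ is bounded and \eqref{eq:Lq} applies. Moreover
$$\mathrm{div}K_\eta=\|n_\eta\|_{L^1}\delta_0-n_\eta,\qquad n_\eta=(s+2-d)|x|^{-s-2}\one_{\{|x|>\eta\}}.$$
By the H\"older and Young inequalities, $\int\nu^q(n_\eta\star\nu)\le\|n_\eta\|_{L^1}\int\nu^{q+1}$. The last integral in \eqref{eq:Lq} is therefore non-negative, and the $L^q$ bounds are uniform in $\eta$. We conclude by applying Lemma \ref{lem:stab} again, as $\eta\to0$.

\smallskip\noindent{\it Step 3. (Uniqueness.)}
Decreasing $a$, we may assume that $a<d$ and $\beta=a-s<1$. By H\"older's inequality, $\mu$ satisfies the same type of bound on balls as $\nu$. Let $\pi_t=\mu_t-\nu_t$ and $z_t=\int\langle x\rangle\,|\pi_t|(dx)$. Then $z$ is bounded and $\mathcal W_1(\mu_t,\nu_t)\le z_t$. By approximation, \eqref{eq:pde} extends to the test functions $G$, for any $\lambda\in(0,1]$. Hence
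\begin{multline*}
\pi_u\big(G^{u,y}(u,\cdot)\big)=\int_0^u\Big(\pi_t\big((\partial_t+L_t^{\mu_t})G\big)+\nu_t\big((L_t^{\mu_t}-L_t^{\nu_t})G\big)\\
+\frac\gamma2\iint\big(\nabla G(x)-\nabla G(x')\big)\cdot K(x-x')\,\pi_t(dx)\,(\mu_t+\nu_t)(dx')\Big)dt.
\end{multline*}
We take absolute values and integrate against $\langle y\rangle dy$. We use \eqref{eq:G1}, \eqref{eq:G2}, the bound $\int\langle y\rangle\overline G(x)dy\le C\langle x\rangle$, and
$$\int\big(\langle x\rangle+\langle x'\rangle\big)\frac{|x-x'|\wedge\rho}{|x-x'|^{s+1}}(\mu_t+\nu_t)(dx')\le C\rho^\beta\langle x\rangle.$$
The last estimate follows from $\langle x'\rangle\le\langle x\rangle+|x-x'|$ and a decomposition into dyadic shells. The right-hand side is then at most $C\int_0^u\rho^{\beta-2}z_t\,dt$. As $\lambda\to0$, the lower limit of the left-hand side is at least $\cc z_u$. Thus $z_u\le C\int_0^u(u-t)^{\beta/2-1}z_t\,dt$, which forces $z=0$.\qed

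\subsection{Proof of Propositions \ref{prop:mf} and \ref{prop:apriori}}\label{sec:apriori}

We return to the notation of Section \ref{sec:prelim}, with $\lambda=N^{-1/a}$. The next two lemmas are proved in Sections \ref{app:swap} and \ref{app:mor}. The second one uses the fact that the force is repulsive.

\begin{lem}\label{lem:swap}
Let $\rho\ge\lambda$. Let $\varphi$ and $w\ge0$ be functions on $(\R^d)^k$ such that $|\nabla\varphi(y)-\nabla\varphi(y')|\le(w(y)+w(y'))(|y-y'|\wedge\rho)$. Then, on $\mathcal M$,
$$\Big|\sum_iF_i\cdot\nabla_iU[\varphi]\Big|\le C\rho^\beta U[w]+C\lambda^{2\alpha}U^+[w].$$
\end{lem}

\begin{lem}\label{lem:mor}
Let $w=\langle\cdot\rangle^r$ with $k=1$ and $r\ge0$, or $w=R_k^{-q}$ with $k\ge2$ and $q>0$. There is a function $\Xi\ge0$, of class $C^2$ on configurations, such that on $\mathcal M$
$$\Xi\le CU[w],\qquad\mathcal L\Xi\le CU[w]-\cc\,U^+[w].$$
\end{lem}

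In Steps 1 to 3 the integer $\Lambda$ is arbitrary. The supermartingales below are considered on the event $\{X_0\in\mathcal M\}$. On its complement $\tau=0$, and the stated bounds follow from Markov's inequality at time $0$.

\smallskip\noindent{\it Step 1. (Moments.)}
Let $w=\langle\cdot\rangle^r$. On $\mathcal M$ we have $\mathcal L^0U[w]\le CU[w]$. Lemma \ref{lem:swap} with $\rho=1$ and Lemma \ref{lem:mor} give
$$\mathcal L(U[w]+\Xi)\le CU[w]-\cc\,U^+[w].$$
Hence $e^{-Ct}(U[w]+\Xi)(X_t)+\cc\int_0^te^{-Cu}U^+[w]\,du$, stopped at $\tau$, is a non-negative supermartingale. Its initial expectation is bounded. It follows that $\sup_{t\le\tau}\mm_r(\mu_t^{(N)})=O_\PP(1)$ and, for $r=0$, that $\|U^+[1]\|_\tau\le C$.

\smallskip\noindent{\it Step 2. (A Lyapunov function of $k$ particles.)}
Let $k\ge2$, $n=d(k-1)$, $\frac12<q<n$ and $R=R_k$. With the notation of Section \ref{sec:gauss}, define on $[0,T]\times(\R^d)^k$
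$$P^u(t,\cdot)=\int_{\R^d}G^{u,y}(t,\cdot)^{\otimes k}\,dy,\qquad\phi(t,\cdot)=\int_t^{T+2}\rho^{n-q}P^u(t,\cdot)\,du.$$
The function $\phi$ is smooth in space and, with its spatial derivatives, locally Lipschitz in time. This suffices for It\^o's formula. Since $y\mapsto y_t$ is bi-Lipschitz,
$$P^u\le C\int\overline G^{\otimes k}dy\le C\rho^{-n}e^{-\cc R^2/\rho^2},\qquad P^u\ge\cc\rho^{-n}\ \text{ if }R\le\rho.$$
We also use that $\rho$ is bounded, and that $\int_0^\infty\rho^{-m-2}e^{-\cc R^2/\rho^2}d(\rho^2)=C_mR^{-m}$ for $m>0$. For lower bounds we keep only the range $R^2\le\rho^2\le2R^2$. This yields
\begin{equation}\label{eq:phi}
\cc R^{2-q}\one_{\{R\le1\}}\le\phi\le CR^{-q}.
\end{equation}

We now compute $\mathcal LU[\phi]$ on $\mathcal M$. The time derivative of the lower limit of integration is non-positive. The time derivative of $\rho^{n-q}$ produces
$$-\tfrac{n-q}2\int_t^{T+2}\rho^{n-q-2}P^u\,du\le-\cc R^{-q}\one_{\{R\le1\}}.$$
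The action of $\mathcal L^0$ on $P^u$ is bounded by \eqref{eq:G1}. The action of the force is bounded by \eqref{eq:G2} and Lemma \ref{lem:swap}, applied for each $u$. Integrating in $u$ and using $q>\beta$, we get
$$\mathcal LU[\phi]\le C-\cc\,U[R^{-q}]+C\,U[R^{\beta-q}]+C\lambda^{2\alpha}U^+[R^{-q}].$$
By Young's inequality, the third term is absorbed by the first two. Take $\Xi$ from Lemma \ref{lem:mor} with $w=R^{-q}$. For a small constant $\delta>0$ and large $N$,
$$\mathcal L(U[\phi]+\delta\Xi)\le C-\cc\,U^+[R^{-q}].$$
Since $q<n$ and $\mu_0$ is bounded, $\E[U[R^{-q}](X_0)]\le C$. The process $U[\phi]+\delta\Xi+\cc\int_0^tU^+[R^{-q}]\,du+C(T-t)$, stopped at $\tau$, is a non-negative supermartingale. We conclude that
\begin{equation}\label{eq:max}
\|U^+[R^{-q}]\|_\tau\le C,\qquad\sup_{t\le\tau}U[\phi](t,X_t)=O_\PP(1).
\end{equation}

\smallskip\noindent{\it Step 3. (Convergence up to time $\tau$.)}
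Realise all the systems on one probability space. By It\^o's formula, $\mu^{(N)}$ satisfies \eqref{eq:pde} up to the error $(\mu_0^{(N)}-\mu_0)(\varphi)$ and a martingale with quadratic variation $O(1/N)$. By \eqref{eq:V}, the integral in \eqref{eq:diag}, taken up to time $\tau$, is at most $C\eps^\beta+C\lambda^{2\alpha}\int_0^\tau U^+[1]\,dt$. By Step 1, every subsequence has a further subsequence along which, almost surely, this last term tends to zero and so do the errors for countably many $\varphi$.

Fix such an outcome, and consider any sequence of $N$ along which $\sup_{t\le\tau}\mm_2(\mu_t^{(N)})\le A$. Lemma \ref{lem:stab} applies. By \eqref{eq:M}, each limit point $\nu$ satisfies $\nu_t(B(y,r))\le\Lambda r^a$ for $t<T_\infty$ and all $r>0$. By Proposition \ref{prop:pde} it equals $\mu$ on $[0,T_\infty]$. Since $A$ is arbitrary, Step 1 gives
\begin{equation}\label{eq:conv}
\sup_{t\le\tau}\mathcal W_1(\mu_t^{(N)},\mu_t)\to0\quad\text{in probability}.
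\end{equation}

\smallskip\noindent{\it Step 4. (Choice of $\Lambda$.)}
By Proposition \ref{prop:pde}, there is $\Lambda_0$ such that $\mm_1(\mu_t)\le\Lambda_0$ and $\mu_t(B(y,r))\le\Lambda_0r^a$ for all $t,y,r$. Take $q=d(k-1)-1$, with $k$ so large that $a'=(q-2)/k>a$. Put $\Lambda_1=2k+1+2^a\Lambda_0$ and choose $\Lambda\ge2^a\Lambda_1+1$.

Work at time $\tau$ on the event $\{U[\phi]\le A\}$. Suppose that a ball $B$ of radius $r\in[\lambda,1/(2k)]$ contains $m\ge2k$ particles. Then at least $(m/2)^k$ tuples have $R\le2kr$, so \eqref{eq:phi} gives $A\ge\cc(m/N)^kr^{2-q}$. Since $1/N\le r^a$, we have for every value of $m$
$$\mu^{(N)}_\tau(B)\le2kr^a+CA^{1/k}r^{a'}.$$
This is at most $\Lambda_1r^a$ for $r\le r_0$, where $r_0>0$ depends on $A$ and $\Lambda$ but not on $N$. For $r\ge r_0$ we use
$$\mu_\tau^{(N)}(B(y,r))\le\mu_\tau(B(y,2r))+r_0^{-1}\mathcal W_1(\mu^{(N)}_\tau,\mu_\tau).$$
By \eqref{eq:max} and \eqref{eq:conv}, with probability tending to one, $X_\tau$ satisfies \eqref{eq:M} with $\Lambda_1$ in place of $\Lambda$. Every configuration obtained from $X_\tau$ by moving each particle by less than $\lambda$ then belongs to $\mathcal M$. Since the paths are continuous, $\tau=T$.

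This proves Proposition \ref{prop:apriori}. Proposition \ref{prop:mf} follows from Steps 1 and 3, the moments of $\mu_t$ being bounded by lower semicontinuity.\qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:elem}}\label{app:elem}

For $r\ge\lambda$, the shell $r\le|x_{ij}|<2r$ contributes at most $Cr^{\beta-1}(r\wedge\rho)$ to the first sum in \eqref{eq:far}. Summing over $r=2^n\lambda$ gives the first bound, because $0<\beta<1$. The second bound follows from the first.

For \eqref{eq:V}, it remains to consider the at most $\Lambda$ indices $j$ with $|x_{ij}|<\lambda$. Those with $|x_{ij}|\le\lambda^{1+2\alpha}$ contribute at most $\lambda^{1+2\alpha}D_i$. Each of the others contributes at most $\lambda^{a-s(1+2\alpha)}=\lambda^{2\alpha}$.

For \eqref{eq:core}, join two particles when their distance is less than $\lambda/\Lambda$. A connected set of $\Lambda+1$ particles would lie in a ball of radius $\lambda$, so each connected component has at most $\Lambda$ particles. By \eqref{eq:M} and \eqref{eq:far}, the force exerted on a particle by the other components is at most $C\lambda^{\beta-1}=o(r_N^{-1})$.

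Consider a component $\mathcal C$ whose smallest distance is $\varrho\le r_N$, so that $N^{-1}\varrho^{-s-1}\ge r_N^{-1}$. Applying the argument of \eqref{eq:plane} within $\mathcal C$ gives $\sum_{l\in\mathcal C}|F_l|\ge\frac12N^{-1}\varrho^{-s-1}$. Any pair at distance at most $r_N$ lies in a single component. Summing over components,
$$\sum_{i,j:\,|x_{ij}|\le r_N}N^{-2}|x_{ij}|^{-2s-2}\le C|F|^2.$$
Since $N|x_{ij}|^s\le\delta^s$ when $|x_{ij}|\le\delta r_N$, we obtain \eqref{eq:core}.\qed

\subsection{Proof of Lemma \ref{lem:stab}}\label{app:stab}

The curves take values in a compact subset of $\mathcal P_1$. Split $K_n=K_n\chi_\eps+K_n(1-\chi_\eps)$ in $\mathcal B$. The first part contributes at most $C_\varphi$ times the integral in \eqref{eq:diag}. For large $n$, the second part is the integral of a fixed bounded continuous function against $\nu^n_t\otimes\nu^n_t$. Hence the maps $t\mapsto\nu^n_{t\wedge T_n}(\varphi)$ are asymptotically equicontinuous, and the Arzel\`a-Ascoli theorem gives a convergent subsequence. By Fatou's lemma, the limit has the integrability required of a solution. We pass to the limit in \eqref{eq:pde}, first as $n\to\infty$ and then as $\eps\to0$. The identity extends to all $\varphi\in C_c^2$ by density.\qed

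\subsection{Proof of Lemma \ref{lem:swap}}\label{app:swap}

Let $\Psi=U[\varphi]$, and let $x^{ij}$ be $x$ with $x_i$ and $x_j$ exchanged. Since $\Psi$ is symmetric, $\nabla_j\Psi(x)=(\nabla_i\Psi)(x^{ij})$. We have $|x_S-x_S^{ij}|\le2|x_{ij}|$ for every $S$, and $W_i(x^{ij})=W_j(x)$. Therefore
$$|\nabla_i\Psi-\nabla_j\Psi|\le2(W_i+W_j)(|x_{ij}|\wedge\rho).$$
As $K$ is odd,
$$\Big|\sum_iF_i\cdot\nabla_i\Psi\Big|=\Big|\frac1{2N}\sum_{i,j}(\nabla_i\Psi-\nabla_j\Psi)\cdot K(x_{ij})\Big|\le2\sum_iW_iV_i(\rho).$$
We conclude with \eqref{eq:V}.\qed

\subsection{Proof of Lemma \ref{lem:mor}}\label{app:mor}

Let $\psi(z)=(1-|z|)_+^3$ on $\R^d$. This function is Lipschitz, and $\psi(z)+3|z|$ is $C^2$ with bounded Hessian. In particular $\nabla^2\psi\le C\,\Id$. Define the symmetric function
$$\Xi(x)=\lambda^2N^{-k}\sum_S\ \sum_{l\in S}\ \sum_{m\ne l}w(x_S)\,\psi(x_{lm}/\lambda),$$
where $m$ may belong to $S$. On $\mathcal M$, at most $\Lambda$ values of $m$ contribute for each $l$, so $\Xi\le CU[w]$.

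Both types of weight satisfy $\lambda|\nabla w|+\lambda^2|\nabla^2w|\le Cw$. Thus $w$ changes by a bounded factor over distances $O(\lambda)$. Exchanging $x_i$ and $x_n$, we deduce that
\begin{equation}\label{eq:WW}
W_n\le CW_i\qquad\text{if }|x_n-x_i|<4\lambda.
\end{equation}

\smallskip\noindent{\it Step 1. (The regular terms.)}
On $\mathcal M$, the first-order part of $\mathcal L^0$ applied to $w(x_S)$ is at most $Cw(x_S)$. For $w=\langle\cdot\rangle^r$ this follows from the linear growth of $b$. For $w=R_k^{-q}$ it follows from translation invariance and the Lipschitz property of $b$. The same property bounds the first-order part applied to $\psi(x_{lm}/\lambda)$. The Hessian of $w(x_S)\psi(x_{lm}/\lambda)$ is bounded above by $C\lambda^{-2}w(x_S)\,\Id$. Hence $\mathcal L^0\Xi\le CU[w]$.

Next, $\sum_i|\nabla_i\Xi|\le C\lambda U[w]$. By \eqref{eq:far}, the forces between particles at distance at least $\lambda$ contribute at most $CU[w]$ to $\mathcal L\Xi$.

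\smallskip\noindent{\it Step 2. (One close pair.)}
Let $|x_{ij}|<\lambda$. Put $x(u)=(1-u)x+ux^{ij}$ and $f(u)=\Xi(x(u))$ for $u\in[0,1]$. By symmetry $f(1-u)=f(u)$, so
$$(\nabla_i\Xi-\nabla_j\Xi)\cdot x_{ij}=-f'(0)=\tfrac12\big(f'(1)-f'(0)\big).$$
We bound the measure $f''$ term by term. The second derivative of the term $(S,l,m)$ is at most $C|x_{ij}|^2N^{-k}w(x_S)\,du$. This term depends on $u$ only if $|x_{lm}|<3\lambda$ and $S\cup\{m\}$ meets $\{i,j\}$. In that case $S$ contains an index $n$ with $|x_n-x_i|<4\lambda$. By \eqref{eq:M} and \eqref{eq:WW}, these bounds add up to at most $C|x_{ij}|^2W_i$.

The terms with $(l,m)=(i,j)$ give in addition a negative atom. Indeed, the derivative of $u\mapsto\psi((1-2u)x_{ij}/\lambda)$ jumps by $-12|x_{ij}|/\lambda$ at $u=\frac12$. Summing over $S\ni i$, we obtain
$$(\nabla_i\Xi-\nabla_j\Xi)\cdot x_{ij}\le W_i\,|x_{ij}|\,\big(C|x_{ij}|-2\cc\lambda\big).$$

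\smallskip\noindent{\it Step 3. (Summation.)}
The close pairs therefore contribute to $\mathcal L\Xi$ at most
$$\frac\gamma{2N}\sum_{i,j:\,|x_{ij}|<\lambda}W_i\,|x_{ij}|^{-s-1}\big(C|x_{ij}|-2\cc\lambda\big).$$
For all $r>0$ we have $N^{-1}r^{-s-1}(Cr-\cc\lambda)\le C'N^{-1}\lambda^{-s}\le C'$. Each $i$ has at most $\Lambda$ close neighbours, so the last display is at most
$$CU[w]-\frac{\gamma\cc\lambda}{2N}\sum_{i,j:\,|x_{ij}|<\lambda}W_i\,|x_{ij}|^{-s-1}.$$
By \eqref{eq:far}, extending the sum to all pairs costs at most $CU[w]$. Since $\sum_iW_i=kU[w]$, we conclude that $\mathcal L\Xi\le CU[w]-\cc\,U^+[w]$.\qed

\end{document}
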